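\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ISE}{\mathcal J}
\newcommand{\ex}{\mathbf e}
\newcommand{\esp}[1]{\mathbb E\left[#1\right]}
\newcommand{\loi}{\overset{\mathrm{law}}{=}}

\title{The center of mass of the ISE by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Janson and Chassaing that describes
the law of the center of mass $S$ of the integrated superBrownian excursion
(ISE) and computes its moments by a quadratic recursion. We sample the
Brownian excursion at $2k$ uniform times and integrate by parts once, with
respect to the lowest minimum between them. The proof uses no discrete trees
and no asymptotic analysis.

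\vspace{3mm}
\textit{A.M.S. Classification.} 60J65 (primary), 60J68, 60J85 (secondary).
\end{abstract}

\section{Introduction}

Aldous \cite{AldousISE} obtained the ISE by running Brownian motion along the
branches of the continuum random tree and taking the image of the mass of the
tree. In dimension one, the result is a random probability measure $\ISE$ on
the line, whose center of mass is
\[S=\int x\,\ISE(dx).\]
Aldous found the second and fourth moments of $S$, and Janson and Chassaing
\cite{JC} determined its law. They showed that $S$ is a mixture of centered
Gaussian variables, the random variance being the functional
\[
\eta=4\int_{0\le s<t\le1}\min_{s\le u\le t}\ex(u)\,ds\,dt
\]
of a normalized Brownian excursion $\ex$. They also gave a recursion for all
the moments.

The Gaussian representation is immediate, and the difficulty lies in the
recursion. In \cite{JC} it is imported from Janson's study of the Wiener index
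\cite{Wiener}, where the moments of $\eta$ arise as limits of moments for
random binary trees. Other proofs have appeared since. Janson \cite{LeftRight}
studied the difference between the left and right pathlengths of a subcritical
binary Galton--Watson tree approaching criticality. Bousquet-M\'elou and Janson
\cite{BMJ} found the joint moments of all the moments of $\ISE$, from
generating functions of labeled binary trees and the convergence of these
trees to the ISE. The moments of $\eta$ are also the case of exponent $2$ in
the work of Fill and Janson \cite{FillJanson} on sums of powers of subtree
sizes, which uses singularity analysis. Each of these proofs derives an exact
relation for a discrete model, extracts its leading asymptotics, and identifies
the limit through an invariance principle for trees.

Here we work with the excursion itself, and neither of the last two steps is
needed. The $k$th term of the recursion turns out to be an integral over a
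cone in $\mathbb R^{4k-1}$, and the recursion comes from the identity
\begin{equation}\label{ibp}
\int_0^\infty P(r)e^{-r}\,dr=P(0)+\int_0^\infty P'(r)e^{-r}\,dr
\end{equation}
for polynomials $P$. The boundary term gives the quadratic part, and the
derivative gives the linear part. Beyond the standard descriptions of the
excursion and the snake, we use only the reflection principle and the Laplace
transform of a Brownian hitting time. The results of \cite{JC} in question are
Theorems \ref{identity} and \ref{moments} below, and the new argument is in
Section \ref{Smoments}.

\section{The excursion and the snake}

For $s,x>0$ let
\[q_s(x)=\frac{x}{\sqrt{2\pi s^3}}\,e^{-x^2/(2s)}.\]
Let $B$ be a linear Brownian motion, started at $x$ under $\mathbb P_x$. We
recall two classical facts (see \cite{RY}). First, $s\mapsto q_s(x)$ is the
density of the hitting time of $0$, and its Laplace transform at $\lambda$ is
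$e^{-x\sqrt{2\lambda}}$. In particular,
\begin{equation}\label{laplace}
\int_0^\infty e^{-s/8}q_s(x)\,ds=e^{-x/2}.
\end{equation}
Second, by the reflection principle,
\begin{equation}\label{reflection}
\mathbb P_x\Bigl(\min_{[0,s]}B\in dm,\ B_s\in dy\Bigr)
=2q_s(x+y-2m)\,dm\,dy,\qquad m<\min(x,y).
\end{equation}

The Brownian excursion of duration $\sigma$ is
$\ex_\sigma(t)=\sqrt\sigma\,\ex(t/\sigma)$, $0\le t\le\sigma$. We use its usual
Markovian description \cite[Ch.~XII, \S4]{RY}. For $0<t\le t+s<\sigma$ and any
measurable functional $G\ge0$ of a path on $[0,s]$,
\begin{equation}\label{weight}
\esp{G\bigl(\ex_\sigma(t+\cdot)\bigr)}
=2\sqrt{2\pi}\,\sigma^{3/2}\int_0^\infty q_t(x)\,
\mathbb E_x\Bigl[G(B)\,q_{\sigma-t-s}(B_s);\ \min_{[0,s]}B>0\Bigr]\,dx .
\end{equation}

As in \cite{AldousISE,JC}, the lifetime of the snake is $\zeta=2\ex$. Let
$C(s,t)$ be the minimum of $\zeta$ between $s$ and $t$, so that
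\begin{equation}\label{eta}
\eta=\int_0^1\!\!\int_0^1 C(s,t)\,ds\,dt .
\end{equation}
Given $\ex$, the Brownian snake \cite[Ch.~IV]{LeGall} is a jointly Gaussian
family of Brownian paths $W_s$, $0\le s\le1$, started at $0$ and of duration
$\zeta(s)$. The paths $W_s$ and $W_t$ agree up to time $C(s,t)$ and evolve
independently afterwards. Their endpoints $\widehat W_s=W_s(\zeta(s))$ thus
form, given $\ex$, a centered Gaussian process with covariance $C$. We take its
continuous version.

\begin{defn}
The measure $\ISE$ is the image of Lebesgue measure on $[0,1]$ under
$s\mapsto\widehat W_s$. Hence $S=\int_0^1\widehat W_s\,ds$.
\end{defn}

\section{The Gaussian representation}

The argument for the first half of the result is essentially that of
\cite{JC}.

\begin{thm}\label{identity}
We have $S\loi\sqrt\eta\,N$, where $N$ is standard Gaussian and independent
of $\eta$.
\end{thm}

\begin{proof}
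Given $\ex$, the Riemann sum $n^{-1}\sum_{i=1}^n\widehat W_{i/n}$ is centered
Gaussian with variance $n^{-2}\sum_{i,j=1}^nC(i/n,j/n)$. By continuity, the
sum tends to $S$ and the variance to $\eta$. So the conditional law of $S$
given $\ex$ is $\mathcal N(0,\eta)$.
\end{proof}

In particular $S$ is symmetric, and
\begin{equation}\label{Seta}
\esp{S^{2k}}=(2k-1)!!\;\esp{\eta^k},
\end{equation}
where $(2k-1)!!=(2k)!/(2^kk!)$ is the number of pairings of $2k$ objects.

\section{The recursion for the moments}\label{Smoments}

\begin{thm}\label{moments}
Let $a_0=-1/2$, $a_1=1$ and
\begin{equation}\label{rec}
a_k=2(5k-4)(5k-6)\,a_{k-1}+\sum_{i=1}^{k-1}a_ia_{k-i},\qquad k\ge2.
\end{equation}
The odd moments of $S$ are zero and, for every $k\ge0$,
\begin{equation}\label{formula}
\esp{S^{2k}}=\frac{(2k)!}{2^kk!}\,\esp{\eta^k}
=\frac{(2k)!\,\sqrt\pi}{2^{(9k-4)/2}\,\Gamma\bigl((5k-1)/2\bigr)}\;a_k .
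\end{equation}
\end{thm}

The \emph{sample} of a continuous function at times $t_1<\dots<t_n$ is the
vector
\[z=(x_1,m_1,x_2,\dots,m_{n-1},x_n),\]
in which $x_i$ is the value at $t_i$ and $m_i$ is the minimum on
$[t_i,t_{i+1}]$. Put
\begin{gather*}
D_n=\bigl\{z\in(0,\infty)^{2n-1}: m_i<\min(x_i,x_{i+1})\text{ for all }i<n\bigr\},\\
\ell(z)=x_1+\dots+x_n-m_1-\dots-m_{n-1} .
\end{gather*}
Let $U_1,\dots,U_n$ be uniform on $[0,1]$, independent of each other and of
$\ex$. Let $Z_n$ be the sample of $\zeta$ at these times, arranged in
increasing order.

The next lemma is a form of Aldous' formula for the marginals of the continuum
random tree \cite{AldousCRT}. We prove it by Le Gall's computation
\cite[Ch.~III]{LeGall}, \cite[Section 2]{LeGallSurvey}, combined with scaling.

\begin{lem}\label{sample}
If $F\ge0$ is measurable on $D_n$ and homogeneous of degree $d\ge0$, then
\[
\esp{F(Z_n)}=c_{n,d}\int_{D_n}Fe^{-\ell}\,dz,
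\qquad
c_{n,d}=\frac{n!\,\sqrt\pi}{2^{2n+d/2-2}\,\Gamma\bigl(n+(d-1)/2\bigr)} .
\]
\end{lem}

\begin{proof}
Let $t_1<\dots<t_n$ cut $[0,\sigma]$ into intervals of lengths
$s_0,\dots,s_n$. By \eqref{reflection}, \eqref{weight} and the Markov
property of $B$, the sample of $\ex_\sigma$ at these times has density
$2^n\sqrt{2\pi}\,\sigma^{3/2}Q$ on $D_n$, where
\[
Q=q_{s_0}(x_1)\,q_{s_n}(x_n)\prod_{i=1}^{n-1}q_{s_i}(x_i+x_{i+1}-2m_i).
\]
At ordered uniform times, which have density $n!\,\sigma^{-n}$, this sample
has the law of $(\sqrt\sigma/2)Z_n$. Therefore, with $\gamma=n+(d-1)/2$,
\[
2^{-d}\sigma^{\gamma-1}\,\esp{F(Z_n)}
=n!\,2^n\sqrt{2\pi}\int_{0<t_1<\dots<t_n<\sigma}\int_{D_n}FQ\,dz\,dt .
\]
Multiply by $e^{-\sigma/8}$ and integrate over $\sigma>0$. On the right,
$s_0,\dots,s_n$ now range freely over $(0,\infty)$. The $n+1$ spatial
arguments in $Q$ add up to $2\ell(z)$, so \eqref{laplace} turns $Q$ into
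$e^{-\ell(z)}$. We obtain
\[
2^{-d}\,8^\gamma\,\Gamma(\gamma)\,\esp{F(Z_n)}
=n!\,2^n\sqrt{2\pi}\int_{D_n}Fe^{-\ell}\,dz. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
The case $k=0$ is $\Gamma(-1/2)=-2\sqrt\pi$, so let $k\ge1$. For
$z\in\mathbb R^{2n-1}$ and $i<j$, set $m_{ij}=m_{ji}=\min(m_i,\dots,m_{j-1})$,
and let
\[
H(z)=\sum_{M}\ \prod_{\{i,j\}\in M}m_{ij},
\]
the sum being over all pairings $M$ of $\{1,\dots,n\}$. Thus $H=0$ for odd
$n$. Write $z+r$ for the vector obtained by adding $r$ to every coordinate of
$z$. This adds $r$ to every $m_{ij}$, so $H(z+r)$ is a polynomial in $r$. Its
derivative is $H'(z+r)$, where $H'$ is obtained from $H$ by deleting one
factor from each product, in all possible ways, and summing.

On $D_{2k}$, the functions $H$ and $H'$ are nonnegative and homogeneous, of
degrees $k$ and $k-1$. We shall show that $a_k$ equals
\[
A_k=\int_{D_{2k}}He^{-\ell}\,dz .
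\]
All integrands below are nonnegative, so Tonelli's theorem applies throughout.

\smallskip\noindent\emph{The means of $H$ and $H'$.}
Since $H$ and $H'$ are sums over all pairings, the order of the times does
not matter: to evaluate them at $Z_{2k}$, we may replace $m_{ij}$ by
$C(U_i,U_j)$. Given $\ex$, the factors belonging to disjoint pairs are
independent, each with mean $\eta$ by \eqref{eta}. Hence, by \eqref{Seta},
\begin{align*}
\esp{H(Z_{2k})}&=(2k-1)!!\;\esp{\eta^k}=\esp{S^{2k}},\\
\esp{H'(Z_{2k})}&=k\,(2k-1)!!\;\esp{\eta^{k-1}}=k(2k-1)\,\esp{S^{2k-2}}.
\end{align*}
By Lemma \ref{sample}, the first line says that
$\esp{S^{2k}}=c_{2k,k}A_k$. This is \eqref{formula} with $A_k$ in place of
$a_k$. For $k\ge2$, the second line then gives
\begin{equation}\label{linear}
\int_{D_{2k}}H'e^{-\ell}\,dz
=k(2k-1)\,\frac{c_{2k-2,k-1}}{c_{2k,k-1}}\,A_{k-1}
=2(5k-4)(5k-6)\,A_{k-1},
\end{equation}
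since the ratio of the two constants is
$\frac{16}{2k(2k-1)}\cdot\frac{5k-4}2\cdot\frac{5k-6}2$.

\smallskip\noindent\emph{Integration by parts.}
Outside a null set, $z\in D_{2k}$ has a unique lowest minimum $m_p=r$. The
points for which it occurs at a given index $p\in\{1,\dots,2k-1\}$ are exactly
\[
z=(u,0,v)+r,\qquad u\in D_p,\quad v\in D_{2k-p},\quad r>0 .
\]
In these coordinates $dz=du\,dv\,dr$ and $\ell(z)=\ell(u)+\ell(v)+r$.

Fix $u$ and $v$, and let $P(r)=H((u,0,v)+r)$, so that $P'(r)=H'(z)$. At $r=0$,
any pair with one element in $\{1,\dots,p\}$ and the other outside contributes
a factor $0$. Thus $P(0)=H(u)H(v)$, which vanishes for odd $p$. Apply
\eqref{ibp} to $P$, integrate against $e^{-\ell(u)-\ell(v)}\,du\,dv$, and sum
over $p$. The result is
\begin{equation}\label{split}
A_k=\sum_{i=1}^{k-1}A_iA_{k-i}+\int_{D_{2k}}H'e^{-\ell}\,dz .
\end{equation}

For $k=1$ we have $H=r$, so
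$A_1=\int_{(0,\infty)^3}re^{-u-v-r}\,du\,dv\,dr=1$. For $k\ge2$,
\eqref{linear} and \eqref{split} give the recursion \eqref{rec}. Hence
$A_k=a_k$ for all $k\ge1$. In particular all moments of $S$ are finite, and
the odd ones vanish by symmetry.
\end{proof}

For example, $a_2=49$, and we recover Aldous' values
$\esp{S^2}=\sqrt{\pi/8}$ and $\esp{S^4}=7/5$.

\section{Growth of the moments}

For completeness, we deduce the moment asymptotics of \cite{JC}, which also
show that Theorem \ref{moments} characterizes the law of $S$. The
normalization and the idea of the induction are taken from that paper.

\begin{thm}
The numbers $b_k=a_k/\bigl(50^{k-1}(k-1)!^2\bigr)$ converge to a limit
$\beta>0$, with $0\le\beta-b_k\le1/(100k(k-1))$ for $k\ge2$. As $k\to\infty$,
\begin{align*}
\esp{\eta^k}&\sim\frac{2\pi^{3/2}\beta}{5}\,k^{1/2}\,(5e)^{-k/2}\,k^{k/2},\\
\esp{S^{2k}}&\sim\frac{2\pi^{3/2}\beta}{5}\,(2k)^{1/2}\,(10e^3)^{-k/2}\,(2k)^{3k/2}.
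\end{align*}
The laws of $\eta$ and $S$ are determined by their moments.
\end{thm}

\begin{proof}
We have $b_1=1$ and $b_2=49/50$. Since $2(5k-4)(5k-6)+2=50(k-1)^2$, the
recursion becomes, for $k\ge3$,
\[
b_k-b_{k-1}=\frac1{50(k-1)^2}\sum_{i=2}^{k-2}b_ib_{k-i}\binom{k-2}{i-1}^{-2}.
\]
There are $k-3$ terms, and each binomial coefficient is at least $k-2$. So if
$b_j\le1$ for $1\le j<k$, then
\[
0\le b_k-b_{k-1}\le\frac{k-3}{50(k-1)^2(k-2)^2}\le\frac1{50k(k-1)(k-2)} .
\]
The last bounds, summed over $k>n$, add up to $1/(100n(n-1))$. Taking $n=2$
gives $b_k\le49/50+1/200<1$ for $k\ge2$ by induction, and general $n$ gives the
convergence and the error bound. The asymptotics follow from \eqref{formula}
and Stirling's formula, and they imply Carleman's condition for both
variables.
\end{proof}

The numerical value $\beta=0.981038\dots$ is computed in \cite{JC}. The
estimates there for moment generating functions and tails are deduced from
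these asymptotics, and we do not repeat them.

\section{Concluding remarks}

The vector $Z_n$ encodes the subtree of the continuum random tree spanned by
the root and $n$ random leaves. In that picture $\ell$ is the total length and
$r$ is the length of the edge at the root. By Wick's formula, $H$ is the
conditional mean of the product of the positions of the leaves. Splitting at
the lowest minimum is the standard way to read this tree from the excursion
\cite[Ch.~III]{LeGall}.

The closest earlier argument is that of Bousquet-M\'elou and Janson \cite{BMJ}.
Their recursion has the same two terms as \eqref{split}, and their rule for
removing a zero part from a partition corresponds to \eqref{linear}. The two
terms also mirror the square and the Laplacian in the semilinear equation
associated with the snake \cite{LeGall}. In the present setting both are exact
identities between finite-dimensional integrals. Differentiating in $r$ frees
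two of the $2k$ sampled points, and the other $2k-2$ are still a uniform
sample. The factor $(5k-4)(5k-6)$ then comes from a ratio of two values of the
Gamma function.

\end{document}
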